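\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\def\e{\varepsilon}

\begin{document}

\title[A short proof of large time convergence]{A short proof of large time convergence for unbounded solutions of Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barles, Ley, Nguyen and Phan on the large time convergence of solutions of Eikonal type equations in $\R^N$, for initial data which are bounded from below and have arbitrary growth. We compare the solution with its own time translate, truncated by a linear function of time, and obtain a Cauchy criterion. The argument needs no stationary solution, no half-relaxed limit, no regularization of the solution and no representation formula. It also covers some nonconvex Hamiltonians. A similar truncation proves the companion theorem for initial data which are unbounded from below.
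\end{abstract}

\maketitle

\section{Introduction}

We consider the behavior as $t\to+\infty$ of the viscosity solution of
\begin{equation}\label{cauchy}
\begin{cases}
u_t+H(x,Du)=l(x) & \text{in } \R^N\times(0,+\infty),\\
u(\cdot,0)=u_0 & \text{in } \R^N.
\end{cases}
\end{equation}
Throughout, $u_0$ and $l$ are continuous, $l\geq 0$, and $H$ satisfies
\begin{align}
& H(x,p)\geq \nu(x)|p| \quad\text{for some positive } \nu\in C(\R^N),\label{Hcoerc}\\
& H(x,0)=0,\label{Hzero}\\
& p\mapsto H(x,p) \text{ is convex},\label{Hconvex}\\
& |H(x,p)-H(y,q)|\leq k_R(1+|p|)|x-y|+C_H|p-q|.\label{Hlip}
\end{align}
The last inequality is required for all $R>0$, $|x|,|y|\leq R$ and $p,q\in\R^N$, with $C_H>0$ independent of $R$. The model case is $H(x,p)=b(x)|p|$ with $b$ positive, bounded and locally Lipschitz. Under these assumptions, \eqref{cauchy} has a unique continuous solution and the comparison principle holds with no restriction on growth (see the Appendix).

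The question is whether $u(x,t)+ct$ converges to $v(x)$ for some solution $(c,v)\in\R_+\times C(\R^N)$ of the ergodic problem
\begin{equation}\label{ergodic}
H(x,Dv)=l(x)+c\quad\text{in }\R^N.
\end{equation}
For this class of Hamiltonians, it was answered by Namah and Roquejoffre~\cite{nr99} in the periodic case and by Barles and Roquejoffre~\cite{br06} for Lipschitz data in the whole space. Ishii~\cite{ishii08} and Ichihara and Ishii~\cite{ii09} treated convex equations in $\R^N$ by dynamical methods. Barles, Ley, Nguyen and Phan~\cite{blnp17} then gave a PDE proof for data of arbitrary growth. Our purpose is to simplify that proof.

The main theorem uses the assumption
\begin{equation}\label{compact}
\liminf_{|x|\to+\infty} l(x)>\inf_{\R^N} l=0,
\end{equation}
under which the set $\A:=\{l=0\}$ is nonempty and compact.

\begin{theorem}[Initial data bounded from below, {\cite[Theorem 1.3]{blnp17}}]\label{thm:main}
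Assume \eqref{Hcoerc}--\eqref{Hlip} and \eqref{compact}, and let $u_0$ be bounded from below. Then, as $t\to+\infty$, the solution $u(\cdot,t)$ of \eqref{cauchy} converges locally uniformly in $\R^N$ to a function $v$, and $(0,v)$ solves \eqref{ergodic}.
\end{theorem}

We also prove the second convergence theorem of~\cite{blnp17}.

\begin{theorem}[Initial data unbounded from below, {\cite[Theorem 1.4]{blnp17}}]\label{thm:second}
Assume \eqref{Hcoerc}--\eqref{Hlip}. Let $(c,v)$ be a solution of \eqref{ergodic} with $c>0$ and let $(0,\psi)$ be a subsolution of \eqref{ergodic}. If
\begin{equation}\label{close}
\min\{\psi,u_0\}-\min\{\psi,v\}\to 0\quad\text{as } |x|\to+\infty,
\end{equation}
then the unique solution of \eqref{cauchy} satisfies $u(x,t)+ct\to v(x)$ locally uniformly in $\R^N$ as $t\to+\infty$.
\end{theorem}

Theorem~\ref{thm:main} comes from one inequality. If $u_0\geq0$, then for every $\e>0$ there exists $\eta>0$ such that
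\begin{equation}\label{key}
\min\{u(x,t+h),\,\eta t\}\leq u(x,t)+\e
\end{equation}
for all $x\in\R^N$, $t\geq0$ and $h\geq1$. This is trivial at $t=0$. On the set $\{l\leq\eta\}$, which is close to $\A$, it follows by integrating the equation along three straight lines. Outside this set, the left-hand side is a subsolution. The comparison principle therefore gives \eqref{key} everywhere. Letting $h$ and then $t$ tend to $+\infty$, we get $\limsup u\leq\liminf u+\e$.
\smallskip

Let us compare this with the earlier proofs. The proof of \cite[Theorem 4.1]{br06} shows convergence on $\A$ and then identifies the two half-relaxed limits by a comparison theorem for a stationary Dirichlet problem. It relies on Lipschitz bounds which are uniform in time and are not available here. The proof in~\cite{blnp17} keeps this scheme. It first constructs a solution of \eqref{ergodic} tending to $+\infty$, in order to control the half-relaxed limits at infinity. It replaces the Lipschitz bounds by inf- and sup-convolutions in time, combined with the Barron-Jensen theory, and it needs a further step when $u_0$ is unbounded from above. The related result \cite[Theorem 6.2]{ii09} allows other Hamiltonians and rests on the control formula and on weak KAM theory. We use none of these steps. In particular, the study of the ergodic problem in \cite[Theorem 1.1]{blnp17} is not needed, and we do not reproduce it.

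Several of our ingredients are known. The monotonicity of $u$ on $\A$ is due to~\cite{nr99}. Comparing $u$ with itself at another time is the basis of the asymptotic monotonicity method of Barles and Souganidis~\cite{bs00}; see also~\cite{bim13}. Our truncation is taken from \cite[Lemma 4.1]{blnp17}, where $\min\{v_1,C+\eta t\}$, with $v_1$ a stationary solution and $\eta$ fixed, serves to bound $\liminf u$ from below up to a constant. What we add, and have not found elsewhere, is to truncate a time translate of $u$ and to let $\eta\to0$, so that this barrier gives the convergence itself. Our proof of Theorem~\ref{thm:second} is a shortened form of the one in~\cite{blnp17}.
\smallskip

Section~\ref{sec:cauchy} contains two elementary lemmas on subsolutions, and the theorems are proved in Section~\ref{sec:cv}. Section~\ref{sec:control} interprets \eqref{key} and weakens the assumptions. The Appendix recalls why \eqref{cauchy} is well posed.

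\section{The Cauchy problem}\label{sec:cauchy}

Unless \eqref{ergodic} is mentioned, the words subsolution, supersolution and solution refer to the equation in \eqref{cauchy}, in the viscosity sense and with no initial condition. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous, up to $t=0$. Besides Theorem~\ref{thm:wp}, we use the stability of these notions under locally uniform convergence of the functions and of the equation~\cite{bcd97}.

The first lemma is the suboptimality principle along straight lines (compare \cite[Theorem I.14]{cl83} and~\cite{bcd97}).

\begin{lemma}\label{lem:lines}
Let $w$ be a subsolution.
\smallskip

\noindent(i) If $l(a)=0$, then $t\mapsto w(a,t)$ is nonincreasing.
\smallskip

\noindent(ii) Let $B$ be a closed ball, $0<\kappa<\min_B\nu$ and $\Lambda>\max_B l$. Then, for all $x,y\in B$, $t\geq0$ and $\tau>0$ such that $|x-y|\leq\kappa\tau$,
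\[
w(x,t+\tau)\leq w(y,t)+\Lambda\tau .
\]
\end{lemma}

\begin{proof}
Set $q=(x-y)/\tau$ and $\gamma(s)=y+(s-t)q$. We show that
\[
w(x,t+\tau)\leq w(y,t)+K\tau
\]
whenever $\nu>|q|$ and $l<K$ on the segment $[y,x]$. This gives (ii) with $K=\Lambda$, and (i) with $x=y=a$ and $K\downarrow0$.

For small $r>0$, we still have $\nu(\xi)>|q|$ and $l(\xi)<K$ in the tube
\[
Q=\{(\xi,s): t\leq s\leq t+\tau+r,\ |\xi-\gamma(s)|\leq r\}.
\]
Let $(\xi_n,s_n)$ be a maximum point over $Q$ of $w-\chi_n$, where
\[
\chi_n(\xi,s)=Ks+n|\xi-\gamma(s)|^2+n\big((s-t-\tau)^+\big)^2 .
\]
The maximum is at least $w(x,t+\tau)-K(t+\tau)$, so $\xi_n-\gamma(s_n)\to0$ and $(s_n-t-\tau)^+\to0$. Hence, for large $n$, either $s_n=t$ or $(\xi_n,s_n)$ is interior to $Q$. In the second case, with $p=D\chi_n(\xi_n,s_n)$, the viscosity inequality and \eqref{Hcoerc} give
\[
l(\xi_n)\geq K-p\cdot q+H(\xi_n,p)\geq K,
\]
which is false. Thus $s_n=t$, $\xi_n\to y$ and $w(x,t+\tau)\leq w(\xi_n,t)+K\tau$. We conclude by upper semicontinuity.
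\end{proof}

The second lemma is an easy case of a well-known property of convex equations~\cite{bj90}. It only requires the chain rule.

\begin{lemma}\label{lem:min}
Let $w\in C(O)$ and $\varphi\in C^1(O)$ be subsolutions in an open set $O\subset\R^N\times(0,+\infty)$. Then $\min\{w,\varphi\}$ is a subsolution in $O$.
\end{lemma}

\begin{proof}
The function $g(r)=\frac12\big(r-\sqrt{r^2+\delta^2}\big)$ satisfies $0<g'<1$ and tends uniformly to $\min\{r,0\}$ as $\delta\downarrow0$. By stability, it suffices to show that $\varphi+g(w-\varphi)$ is a subsolution. If a $C^1$ function $\chi$ touches it from above at some point, then $\tilde\chi=\varphi+g^{-1}(\chi-\varphi)$ is $C^1$ near this point and touches $w$ from above. At this point, with $\theta=g'(w-\varphi)\in(0,1)$,
\[
(\chi_t,D\chi)=\theta(\tilde\chi_t,D\tilde\chi)+(1-\theta)(\varphi_t,D\varphi).
\]
By \eqref{Hconvex}, $\chi_t+H(x,D\chi)\leq\theta l+(1-\theta)l=l$.
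\end{proof}

\section{Large time behavior of solutions}\label{sec:cv}

\subsection{Proof of Theorem~\ref{thm:main}}

We start with a comparison result in which the initial values of the subsolution play no role.

\begin{proposition}\label{prop:trunc}
Let $u\geq0$ be a solution, $w$ a continuous subsolution, and $\eta,\e>0$. If $w\leq u+\e$ on $\{l\leq\eta\}\times[0,+\infty)$, then
\[
\min\{w,\eta t\}\leq u+\e\quad\text{in }\R^N\times[0,+\infty).
\]
\end{proposition}

\begin{proof}
Set $z=\min\{w,\eta t\}-\e$ and $Z=\max\{u,z\}$. We have $z\leq u$ when $t=0$ and when $l(x)\leq\eta$. Hence $O=\{z>u\}$ is an open subset of $\{l>\eta\}\times(0,+\infty)$. There $\eta t$ is a subsolution by \eqref{Hzero}, so $Z=z$ is a subsolution in $O$ by Lemma~\ref{lem:min}. At a point outside $O$, a test function touching $Z$ from above also touches $u$ from above. Thus $Z$ is a subsolution everywhere, and $Z(\cdot,0)=u(\cdot,0)$. By comparison, $Z\leq u$.
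\end{proof}

We now prove the theorem. Adding a constant, we may assume $u_0\geq0$. Then $u\geq0$, since $0$ is a subsolution. By \eqref{compact}, the set $\{l\leq\eta_0\}$ is compact for some $\eta_0>0$. Let $B$ be any closed ball containing it, and take $\kappa,\Lambda$ as in Lemma~\ref{lem:lines}(ii).
\medskip

\noindent{\it Step 1. The main inequality.}
Fix $\tau>0$. The compact sets $\{l\leq\eta\}$ decrease to $\A$ as $\eta\downarrow0$. We can therefore choose $\eta\in(0,\eta_0]$ so that every $x\in\{l\leq\eta\}$ lies within distance $\kappa\tau$ of some $a\in\A$. For such $x$, and for $t\geq0$ and $h\geq2\tau$, parts (ii), (i) and (ii) of Lemma~\ref{lem:lines} give in turn
\[
u(x,t+h)\leq u(a,t+h-\tau)+\Lambda\tau\leq u(a,t+\tau)+\Lambda\tau\leq u(x,t)+2\Lambda\tau .
\]
Proposition~\ref{prop:trunc}, applied to $w(x,t)=u(x,t+h)$, yields
\begin{equation}\label{main-ineq}
\min\{u(x,t+h),\eta t\}\leq u(x,t)+2\Lambda\tau
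\end{equation}
for all $x\in\R^N$, $t\geq0$ and $h\geq2\tau$.
\medskip

\noindent{\it Step 2. Pointwise convergence.}
Let $x\in B$ and $v(x):=\limsup_{t\to+\infty}u(x,t)$. This number is finite: if $a\in\A$ and $\sigma>|x-a|/\kappa$, then Lemma~\ref{lem:lines} gives $u(x,t+\sigma)\leq u_0(a)+\Lambda\sigma$ for all $t\geq0$. Taking the upper limit as $h\to+\infty$ in \eqref{main-ineq}, we get
\begin{equation}\label{lower}
\min\{v(x),\eta t\}\leq u(x,t)+2\Lambda\tau .
\end{equation}
Hence $v(x)\leq\liminf_{t\to+\infty}u(x,t)+2\Lambda\tau$. As $\tau$ is arbitrary, $u(x,t)\to v(x)$.
\medskip

\noindent{\it Step 3. Uniform convergence.}
If $x,y\in B$, $|x-y|\leq\kappa\tau$ and $t\geq\tau$, then by Lemma~\ref{lem:lines}(ii),
\[
u(y,t+\tau)-\Lambda\tau\leq u(x,t)\leq u(y,t-\tau)+\Lambda\tau .
\]
It follows that $|v(x)-v(y)|\leq\Lambda\tau$, and then that
\[
|u(x,t)-v(x)|\leq2\Lambda\tau+\max_{\pm}|u(y,t\pm\tau)-v(y)| .
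\]
Finitely many points $y$ suffice to treat all $x\in B$, so
\[
\limsup_{t\to+\infty}\ \sup_B|u(\cdot,t)-v|\leq2\Lambda\tau .
\]
Since $\tau$ and $B$ are arbitrary, $u(\cdot,t)\to v$ locally uniformly in $\R^N$. Finally, $v$ is the locally uniform limit of the solutions $u(\cdot,\cdot+n)$ and does not depend on $t$. By stability, $(0,v)$ solves \eqref{ergodic}.
\hfill$\Box$
\medskip

The facts about \eqref{ergodic} on which the earlier proof depends can now be recovered afterwards (compare \cite[Corollary 4.4]{blnp17}).

\begin{corollary}
Assume \eqref{Hcoerc}--\eqref{Hlip} and \eqref{compact}. Let $(0,v)$ be a solution of \eqref{ergodic} with $v$ bounded from below. Then every continuous subsolution $(0,w)$ of \eqref{ergodic} satisfies $w-v\leq\max_\A(w-v)$, and $v(x)\to+\infty$ as $|x|\to+\infty$.
\end{corollary}

\begin{proof}
Adding constants, we may assume $v\geq0$ and $\max_\A(w-v)=0$. Given $\e>0$, we have $w\leq v+\e$ on $\{l\leq\eta\}$ for small $\eta$. Apply Proposition~\ref{prop:trunc} and let $t\to+\infty$, then $\e\to0$. For the last assertion, take $w(x)=\eta_0C_H^{-1}(|x|-R)^+$, where $l\geq\eta_0$ for $|x|\geq R$. This is a subsolution because $H(x,p)\leq C_H|p|$.
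\end{proof}

\begin{remark}
The proof gives a one-sided rate. Keep the normalization $u_0\geq0$, and set $\rho(\eta)=\max\{{\rm dist}(x,\A): l(x)\leq\eta\}$ and $M=1+\max_Bv$. Choosing $\eta=M/t$ and $\tau=\rho(\eta)/\kappa$ in \eqref{lower}, we obtain
\[
u(x,t)\geq v(x)-\frac{2\Lambda}{\kappa}\,\rho\Big(\frac Mt\Big)\quad\text{for } x\in B,\ t\geq M/\eta_0 .
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:second}}

The solution $u$ exists and is unique by Theorem~\ref{thm:wp}. Fix $\e>0$. By \eqref{close}, there is $R>0$ such that $|\min\{\psi,u_0\}-\min\{\psi,v\}|\leq\e$ for $|x|\geq R$. Set $\varphi=\psi-M$, with $M\geq0$ so large that $\varphi\leq\min\{u_0,v\}$ for $|x|\leq R$. Then
\begin{equation}\label{close2}
|\min\{\varphi,u_0\}-\min\{\varphi,v\}|\leq\e\quad\text{in }\R^N.
\end{equation}
Indeed, both minima equal $\varphi$ for $|x|\leq R$. For $|x|\geq R$, we use that $\varphi\leq\psi$ and that $r\mapsto\min\{\varphi(x),r\}$ is $1$-Lipschitz.

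Next, $\min\{\varphi,w\}$ is a subsolution for every continuous subsolution $w$. To see this, note that $\varphi$ is locally Lipschitz by Lemma~\ref{lem:lines}(ii), so that $H(x,D\varphi)\leq l$ almost everywhere. By Jensen's inequality and the continuity of $H$ and $l$, its mollifications $\varphi_k$ satisfy $H(x,D\varphi_k)\leq l+\delta_k$ in any given ball, with $0\leq\delta_k\to0$. We apply Lemma~\ref{lem:min} with $l+\delta_k$ in place of $l$ and let $k\to+\infty$.

Both $u$ and $V(x,t)=v(x)-ct$ are solutions. By \eqref{close2} and comparison,
\[
\min\{\varphi,V\}\leq u+\e\qquad\text{and}\qquad\min\{\varphi,u\}\leq V+\e .
\]
Since $c>0$, on any compact set we have $V+\e<\varphi$ for large $t$. The two inequalities then read $|u-V|\leq\e$.
\hfill$\Box$

\section{Optimal control interpretation and extensions}\label{sec:control}

\subsection{The meaning of \eqref{key}}

This subsection is not used in the proofs. When $H(x,p)=b(x)|p|$, the value $u(x,t)$ is the infimum of
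\[
u_0(\gamma(0))+\int_0^t l(\gamma(s))\,ds
\]
over the paths such that $|\dot\gamma|\leq b(\gamma)$ and $\gamma(t)=x$. Let $u_0\geq0$. A path which stays in $\{l>\eta\}$ costs at least $\eta t$. Any other path passes near $\A$, so we can insert in it a short trip to $\A$, a free stop there, and the trip back. This lengthens its duration by $h$ at an extra cost of at most $\e$. These two cases are the two terms of the minimum in \eqref{key}. Changing the duration of a curve at small cost is a familiar idea of the dynamical approach, see~\cite{ii09}. Proposition~\ref{prop:trunc} carries it out without any curve.

\subsection{Nonconvex Hamiltonians}

In the proof of Theorem~\ref{thm:main}, convexity enters only through Lemma~\ref{lem:min} with $\varphi=\eta t$, for which $D\varphi=0$. The theorem therefore remains true if \eqref{Hconvex} is weakened to
\begin{equation}\label{star}
H(x,\theta p)\leq\theta H(x,p)\quad\text{for all }\theta\in[0,1].
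\end{equation}
An example is $H(p)=2|p|-|p_1|$, which is not convex when $N\geq2$. For other nonconvex results, in the periodic case, see~\cite{bs00,bim13}.

\subsection{General coercivity}

In both theorems, \eqref{Hcoerc} can be replaced by the following: $H\geq0$, and $H(x,p)\to+\infty$ as $|p|\to+\infty$, locally uniformly in $x$. Only Lemma~\ref{lem:lines} has to be checked. In part (i) we have $q=0$, and $H\geq0$ is enough. For part (ii), choose $\kappa>0$ so that $H(x,p)\geq1$ when $|p|=1/\kappa$ and $x$ is in a neighborhood of $B$. By \eqref{star}, $H(x,p)\geq\kappa|p|-1$ for these $x$ and all $p$. The same proof then works with $\Lambda>1+\max_Bl$.

\appendix
\section{Comparison principle and existence for \eqref{cauchy}}

The comparison result below goes back to Ishii~\cite{ishii84}; see also Ley~\cite{ley01}. We include the classical argument for completeness.

\begin{theorem}\label{thm:wp}
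Assume \eqref{Hzero} and \eqref{Hlip}.
\smallskip

\noindent(i) If $w$ is a subsolution, $W$ is a supersolution and $w(\cdot,0)\leq W(\cdot,0)$, then $w\leq W$ in $\R^N\times[0,+\infty)$.
\smallskip

\noindent(ii) For every $u_0\in C(\R^N)$, problem \eqref{cauchy} has a unique continuous solution.
\end{theorem}

\begin{proof}
Set $\zeta(x,t)=\sqrt{1+|x|^2}+(C_H+1)t$, so that $\zeta_t-C_H|D\zeta|\geq1$.
\smallskip

\noindent(i) Suppose that $w>W$ at some point, and choose $R$ so that this point belongs to the bounded set $O=\{t\geq0,\ \zeta<R\}$. Let $\chi=\delta/(R-\zeta)$, with $\delta>0$ so small that $w-W-\chi$ has a positive maximum over $O$. Let $(x_n,t_n,y_n,s_n)$ maximize
\[
w(x,t)-W(y,s)-\chi(x,t)-n|x-y|^2-n|t-s|^2
\]
over $O\times\overline O$. As usual, $n|x_n-y_n|^2\to0$ and, along a subsequence, $(x_n,t_n)$ and $(y_n,s_n)$ tend to the same maximum point of $w-W-\chi$. At this point $t>0$, since the maximum is positive. Subtracting the two viscosity inequalities and using \eqref{Hlip}, we find
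\begin{align*}
\frac{\delta}{R^2}&\leq(\chi_t-C_H|D\chi|)(x_n,t_n)\\
&\leq k_R\big(1+2n|x_n-y_n|\big)|x_n-y_n|+l(x_n)-l(y_n).
\end{align*}
The right-hand side tends to $0$, a contradiction.
\smallskip

\noindent(ii) Given $\e>0$, choose $f\in C^1(\R^N)$ with $|f-u_0|\leq\e$, and a nondecreasing $C^1$ function $G$ with $G(\zeta(x,0))\geq l(x)+C_H|Df(x)|$. Since $|H(x,p)|\leq C_H|p|$, the functions $u_\e^\pm=f\pm(\e+tG(\zeta))$ are a classical supersolution and a classical subsolution respectively.

Let $u$ be the supremum of all subsolutions which are at most $u_0$ at $t=0$. By (i), $u_\e^-\leq u\leq u_\e^+$ for every $\e$, so the semicontinuous envelopes $u^*$ and $u_*$ both equal $u_0$ at $t=0$. By Perron's method~\cite{ishii87}, $u^*$ is a subsolution and $u_*$ is a supersolution. Part (i) gives $u^*\leq u_*$, so $u$ is a continuous solution. It also gives uniqueness.
\end{proof}

\end{document}
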